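# A short proof of cutoff for the asymmetric zero-range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rameh proved cutoff for the asymmetric zero-range process on a segment in two cases: convex flux with totally asymmetric jumps, and bounded concave flux with sufficiently strong asymmetry. We give a short, self-contained proof that also removes the condition on the asymmetry. It uses no hydrodynamic limit theorem, no PDE theory and no results on the exclusion process. Time reversal shows that a suitable comparison process has a monotone density at all times. This yields a linear differential inequality for one exponential moment, which controls all particles at once.

## 1. Introduction

### The model

Let $\mathbb N=\{0,1,\dots\}$, $p\in(\frac12,1]$ and $q=1-p$. Let $g:\mathbb N\to[0,\infty)$ be non-decreasing, with $g(0)=0<g(1)$ and $g(n)\le Gn$ for some constant $G$. The last condition holds whenever $g$ is Lipschitz. Put $\bar g=\sup g\in(0,\infty]$.

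The zero-range process has $k\ge1$ particles on $\{1,\dots,N\}$. A site holding $n$ particles sends one to the right at rate $pg(n)$ and one to the left at rate $qg(n)$. Jumps out of the segment are suppressed. Let $\pi$ be the stationary law, let $d(t)$ be the worst-case total variation distance to $\pi$ at time $t$, and let
$$t_{\rm mix}(\theta)=\inf\{t:d(t)\le\theta\}.$$
Throughout, $\theta\in(0,1)$ is fixed, $N\to\infty$ and $k/N\to\alpha\in[0,\infty)$.

Write $g(n)!=g(1)\cdots g(n)$. For $0\le\psi<\bar g$, define the probability measure
$$\nu_\psi(n)=\frac{\psi^n}{Z(\psi)\,g(n)!},\qquad n\in\mathbb N,$$
and let $R(\psi)$ be its mean. Then $\nu_\psi(g)=\psi$, and $R$ is an increasing homeomorphism from $[0,\bar g)$ onto $[0,\infty)$. The *flux* is $\Phi=R^{-1}$. It satisfies $\Phi(0)=0$, $\Phi'(0)=g(1)$ and $\sup\Phi=\bar g$.

### Previous results

For $g=\mathbf 1_{n\ge1}$ the model is equivalent to the asymmetric exclusion process. Benjamini, Berger, Hoffman and Mossel [2] showed that this process mixes in linear time, and Labbé and Lacoin [5] proved cutoff.

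For general $g$, the best results I know are those of Rameh [7]. They are stated in terms of the time $T_{\rm eq}$ at which the macroscopic profile started from $\alpha\delta_0$ reaches equilibrium. Theorem 2 of [7] gives $\liminf t_{\rm mix}(\theta)/N\ge T_{\rm eq}$ when $\Phi$ is strictly convex or strictly concave. The main result, Theorem 3 of [7], gives $t_{\rm mix}(\theta)/N\to T_{\rm eq}$ in two cases:

1. $p=1$ and $\Phi$ is strictly convex, under an additional hypothesis on $g$.
2. $\Phi$ is strictly concave and bounded, under a strong-asymmetry condition on $(p,\alpha,g)$. This condition requires in particular that $pg(1)>q\bar g$.

That proof extends Rezakhanlou's hydrodynamic limit [8] to measure-valued initial data, using Barron–Jensen viscosity solutions, and transfers it to the segment. It then controls the leftmost particle and the pile at site $N$ by two separate inductions. Both inductions, and the final coalescence step, rely on results for the exclusion process.

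### What is new

Define
$$T_-=\max\Big\{\frac1{g(1)},\ \inf_{\rho>0}\frac{\alpha+\rho}{\Phi(\rho)}\Big\},\qquad
T_+=\inf_{\rho>0}\Big[\Big(1+\frac\alpha\rho\Big)\sup_{0<\sigma\le\rho}\frac{\sigma}{\Phi(\sigma)}\Big].$$
The following theorem needs no convexity assumption.

**Theorem.**

(a) For every $p>\frac12$, we have $\liminf t_{\rm mix}(\theta)/N\ge T_-/(p-q)$.

(b) If $p=1$ or $g$ is bounded, then $\limsup t_{\rm mix}(\theta)/N\le T_+/(p-q)$.

**Corollary (cutoff).** Suppose that $p=1$ or $g$ is bounded. Then for every $\alpha\ge0$ and $\theta\in(0,1)$,
$$\frac{t_{\rm mix}(\theta)}N\longrightarrow\frac{T_*}{p-q},\qquad
T_*=\begin{cases}1/g(1)&\text{if $\Phi$ is convex,}\\[1mm]
\displaystyle\inf_{\rho>0}\frac{\alpha+\rho}{\Phi(\rho)}&\text{if $\Phi$ is concave.}\end{cases}$$

*Proof.* The ratio $\sigma/\Phi(\sigma)$ tends to $1/g(1)$ as $\sigma\downarrow0$. It is non-increasing if $\Phi$ is convex and non-decreasing if $\Phi$ is concave. In both cases $T_-=T_+=T_*$. ∎

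Section 6 checks that this limit is the constant of [7]. So the Theorem and Corollary contain Theorems 2 and 3 of [7]. The strong-asymmetry condition, the additional hypothesis in the convex case and the strictness assumptions are all removed. For $g=\mathbf 1_{n\ge1}$ we have $\Phi(\rho)=\rho/(1+\rho)$ and $T_*=(1+\sqrt\alpha)^2$, so we also recover the exclusion cutoff of [5].

Beyond basic facts on Markov chains and weak convergence, the only outside result used is the $L^1$ ergodic theorem. The hydrodynamic limit of [7] is neither used nor reproved.

### Idea of the proof

For the upper bound, spread the $k$ particles at density $\rho$ to the left of the segment, and fill the segment at the same density. This only delays the process, and the occupied region has length about $(1+\alpha/\rho)N$. We show that, locally,
$$\text{mean number of particles}\ \le\ A\times\text{mean jump rate}$$
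for any $A>\sup_{\sigma\le\rho}\sigma/\Phi(\sigma)$. This inequality has no additive error, so it remains useful where particles are very rare. A first-moment computation then shows that even the last particle travels at speed at least $(p-q)/A$. This gives $T_+$. The same lemmas give the lower bound.

Several ingredients have precedents. The coupling in Lemma 1 is standard and is also used in [5, 7]. Bounding the mixing time by the time an infinite system takes to hit its ground state goes back to [2]. Time reversal of queueing networks is classical [3]. Monotone densities are used by Peres and Winkler [6] and, for zero-range processes, by Asselah and Castell [1]. Lemma 3 follows the compactness scheme of the one-block estimate [4], with monotonicity in place of an entropy bound.

## 2. Networks and monotone densities

A *network* is a Markov chain on configurations $\zeta$ of finitely many particles on $\{1,2,\dots\}$. It is specified by bounded coefficients $r(x,y)\ge0$, for $x,y\in\mathbb N$ with $|x-y|=1$. A particle moves from $x$ to $y$ at rate $r(x,y)g(\zeta(x))$.

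Site $0$ is a reservoir, with the convention $g(\zeta(0))=1$. Thus particles enter at rate $r(0,1)$, and those jumping to $0$ disappear. Since entries form a Poisson process, a network does not explode. The process on the segment is the network with
$$r(x,x+1)=p\mathbf 1_{1\le x<N},\qquad r(x,x-1)=q\mathbf 1_{x\ge2}.$$

Let $H_x(\zeta)=\sum_{y\ge x}\zeta(y)$. Write $\zeta\preceq\zeta'$ if $H_x(\zeta)\le H_x(\zeta')$ for all $x\ge1$. Each move changes exactly one $H_x$, by $\pm1$.

We couple all networks and all initial states as follows. Attach to each pair $(x,\pm)$ an independent Poisson process of unit intensity on $\mathbb R_+^2$. At each of its points $(t,v)$, perform the move $H_x\to H_x\pm1$ if the current rate of that move exceeds $v$.

**Lemma 1 (comparison).** Suppose two networks satisfy $r(x-1,x)\le r'(x-1,x)$ and $r(x,x-1)=r'(x,x-1)$ for all $x\ge1$. If $\zeta_0\preceq\zeta_0'$, then $\zeta_t\preceq\zeta'_t$ for all $t$. This remains true if $r(0,1)$ depends on the current configuration but never exceeds $r'(0,1)$.

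*Proof.* The order can only be broken by a move of $H_x$ when $H_x(\zeta)=H_x(\zeta')$. In that case $\zeta(x)\ge\zeta'(x)$ and, if $x\ge2$, $\zeta(x-1)\le\zeta'(x-1)$. So an increase of $H_x$ in $\zeta$ also occurs in $\zeta'$, and a decrease in $\zeta'$ also occurs in $\zeta$. ∎

Let $\delta_x$ denote one particle at $x$. For a measure $\mu$ on configurations, define the measure $D_x\mu$ by
$$D_x\mu(F)=\mu\big(g(\zeta(x))\,F(\zeta-\delta_x)\big).$$
On a countable state space this reads
$$D_x\mu(\zeta)=g(\zeta(x)+1)\,\mu(\zeta+\delta_x).$$
The total mass of $D_x\mu$ is $\mu(g(\zeta(x)))$. Inequalities between measures are always meant setwise. The operators $D_x$ are linear, preserve such inequalities, and commute with each other.

**Lemma 2 (monotone density).** Suppose that $\bar g>\varphi_1\ge\varphi_2\ge\dots>0$ satisfy, with $\varphi_0=1$, the balance equations
$$\sum_y\varphi_y\,r(y,x)=\varphi_x\sum_y r(x,y),\qquad x\ge1.\tag{1}$$
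Start the network with law $\bigotimes_{x=1}^L\nu_{\varphi_x}$ on $\{1,\dots,L\}$ and no particles beyond $L$. Then its law $\mu_t$ satisfies
$$D_{x+1}\mu_t\le D_x\mu_t\le\varphi_x\,\mu_t,\qquad x\ge1,\ t\ge0.\tag{2}$$

*Proof.* Let $w(\zeta)=\prod_{x\ge1}\varphi_x^{\zeta(x)}/g(\zeta(x))!$. Consider the reversed network, with coefficients $r^*(x,y)=\varphi_yr(y,x)/\varphi_x$. The jump rates $Q,Q^*$ of the two chains satisfy
$$w(\xi)Q(\xi,\zeta)=w(\zeta)Q^*(\zeta,\xi),\qquad \xi\ne\zeta.$$
By (1), the total rate of leaving any state under $Q^*$, minus that under $Q$, is the constant $b=r^*(0,1)-r(0,1)$.

The probability density of a path is the product of its jump rates times $\exp(-\int\text{total rate})$. Reversing paths therefore gives, for the transition probabilities,
$$w(\xi)P_t(\xi,\zeta)=e^{bt}\,w(\zeta)P^*_t(\zeta,\xi).$$
Let $S=\{\xi:H_{L+1}(\xi)=0\}$, so that $\mu_0=w\mathbf 1_S/w(S)$. Summing over $\xi\in S$ gives
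$$\mu_t(\zeta)=w(\zeta)f(\zeta),\qquad f(\zeta)=e^{bt}P_t^*(\zeta,S)/w(S).$$
By Lemma 1, applied to two copies of the reversed network, $f$ is non-increasing for $\preceq$. Now
$$D_x\mu_t(\zeta)=\varphi_x\,w(\zeta)f(\zeta+\delta_x).$$
Since $\zeta\preceq\zeta+\delta_x\preceq\zeta+\delta_{x+1}$ and $\varphi_{x+1}\le\varphi_x$, this proves (2). ∎

## 3. Block averages

Let $0<\varphi<\bar g$ and let $I$ be an interval of sites. Call a finite measure $\mu$ on $\mathbb N^I$ *$\varphi$-ordered* if $D_x\mu\le\varphi\mu$ and $D_{x+1}\mu\le D_x\mu$ whenever the sites involved lie in $I$.

This property passes to mixtures and to marginals on subintervals. By commutation, it also passes from $\mu$ to $D_y\mu$. For a $\varphi$-ordered probability measure, the inequality $D_x\mu\le\varphi\mu$ gives
$$\mu(g(\zeta(x)))\le\varphi,\qquad \mu(\zeta(x)=n)\le\varphi^n/g(n)!,\tag{3}$$
the second bound by induction on $n$. That bound decays exponentially in $n$, because $\varphi<\bar g$.

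**Lemma 3.** Let $c:\mathbb N\to\mathbb R$ grow at most linearly in absolute value. Put
$$c^*=\max_{0\le\psi\le\varphi}\nu_\psi(c),\qquad \bar c_\ell=\frac1\ell\sum_{x=1}^\ell c(\zeta(x)).$$
Then $\mu\big((\bar c_\ell-c^*)_+\big)\to0$ as $\ell\to\infty$, uniformly over $\varphi$-ordered probability measures $\mu$ on $\mathbb N^{\{1,\dots,\ell\}}$.

*Proof.* Suppose that the expectation stays above some $\varepsilon>0$ for measures $\mu^\ell$ along a sequence $\ell\to\infty$. Extend a sample of $\mu^\ell$ periodically and shift it by an independent uniform amount in $\{0,\dots,\ell-1\}$. This gives a shift-invariant law $\tilde\mu^\ell$ on $\mathbb N^{\{1,2,\dots\}}$.

By (3), a subsequence converges weakly to a shift-invariant law $\mu$. For fixed $j$, Jensen's inequality and the uniform integrability supplied by (3) give
$$\varepsilon\le\mu^\ell\big((\bar c_\ell-c^*)_+\big)\le\tilde\mu^\ell\big((\bar c_j-c^*)_+\big)\longrightarrow\mu\big((\bar c_j-c^*)_+\big).\tag{4}$$

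A window of $j$ sites straddles two periods with probability at most $j/\ell$. Hence every finite marginal of $\mu$ on an interval is a pointwise limit of $\varphi$-ordered measures, and so $\mu$ is $\varphi$-ordered. By shift invariance, the measures $D_1\mu\ge D_2\mu\ge\cdots$ all have the same finite mass. They are therefore equal.

Let $\mathcal I$ be the $\sigma$-field of strictly shift-invariant events. An event $\Lambda\in\mathcal I$ is unaffected by changing one coordinate. Evaluating $D_1\mu=D_y\mu$ on $\{\zeta(1)=n\}\cap\Lambda$, for $y\ge2$, thus gives
$$g(n+1)\,\mu\big(\zeta(1)=n+1,\ \Lambda\big)=\mu\big(g(\zeta(y))\,\mathbf 1_{\zeta(1)=n}\,\mathbf 1_\Lambda\big).$$
Average over $y$. By the $L^1$ ergodic theorem, we may replace $g(\zeta(y))$ by $\psi=\mu(g(\zeta(1))\mid\mathcal I)$. Hence, almost surely,
$$g(n+1)\,\mu(\zeta(1)=n+1\mid\mathcal I)=\psi\,\mu(\zeta(1)=n\mid\mathcal I),\qquad n\in\mathbb N.$$
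Also $\psi\le\varphi$ almost surely, because $\mu(\psi\mathbf 1_\Lambda)=D_1\mu(\Lambda)\le\varphi\mu(\Lambda)$ for all $\Lambda\in\mathcal I$.

So the conditional law of $\zeta(1)$ given $\mathcal I$ is $\nu_\psi$. By the ergodic theorem again, $\bar c_j\to\nu_\psi(c)\le c^*$ in $L^1(\mu)$ as $j\to\infty$. This contradicts (4). ∎

## 4. The upper bound

Assume that $q=0$ or $\bar g<\infty$. Fix $\rho>0$, put $\varphi=\Phi(\rho)$, and fix
$$A>\sup_{0<\psi\le\varphi}\frac{R(\psi)}\psi,\qquad B>1+\frac\alpha\rho.$$
To prove (b), it suffices to show that $\limsup t_{\rm mix}(\theta)/N\le AB/(p-q)$. Below, $C$ denotes constants independent of $N$ and $t$.

**Step 1: comparison with a fixed network.** Let $\eta_t$ be the process on the segment started from $k\delta_1$, and let $\tau$ be its hitting time of $k\delta_N$. These two states are the least and the greatest for $\preceq$. By Lemma 1, the copies started from all states have coalesced by time $\tau$. Hence
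$$d(t)\le\mathbb P(\tau>t).$$

Let $\beta=q\bar g$, with $\beta=0$ if $q=0$. Consider the network
$$r(0,1)=\beta,\qquad r(x,x+1)=q,\quad r(x,x-1)=p\quad(x\ge1).$$
Its dynamics does not depend on $N$. The hypotheses of Lemma 2 hold with
$$\varphi_x=\varphi+(\bar g-\varphi)(q/p)^x,\qquad x\ge1,$$
where $\varphi_x=\varphi$ if $q=0$. Let $\zeta_t$ be this network, started as in Lemma 2 with $L=\lceil BN\rceil$.

The initial occupation numbers on $\{N-1,\dots,L\}$ are independent, with means at least $\rho$ and bounded variances. Since $(B-1)\rho>\alpha$, we have $k\delta_{N-1}\preceq\zeta_0$ with probability tending to one.

The reflected process $(\eta_t(N-x))_{1\le x<N}$ starts from $k\delta_{N-1}$, and its entry rate is $qg(\eta_t(N))\le\beta$. By Lemma 1, on the above event it stays below $\zeta_t$ in the order $\preceq$. Therefore, with probability tending to one,
$$\tau\le\inf\{t:\zeta_t\text{ is empty}\}.\tag{5}$$

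**Step 2: the jump rate controls the density.** Put $m_x=\mathbb E\,\zeta_t(x)$ and $a_x=\mathbb E\,g(\zeta_t(x))$. By (2) and (3), $m_x\le C$ for all $x$. We claim that there are $K$ and $\ell$, independent of $N$ and $t$, such that
$$\frac1\ell\sum_{x=y+1}^{y+\ell}m_x\le A\,a_y\qquad\text{for all }y\ge K.\tag{6}$$

Take $c(n)=(n+1)/g(n+1)$. Then $\nu_\psi(c)=R(\psi)/\psi$, extended continuously at $\psi=0$. Since $\varphi_x\downarrow\varphi$, we can choose $K\ge1$ with $\max_{\psi\le\varphi_K}\nu_\psi(c)<A$. By Lemma 3 and homogeneity, there is $\ell$ such that
$$\mu(\bar c_\ell)\le A\,\mu(1)\tag{7}$$
for every $\varphi_K$-ordered finite measure $\mu$ on $\ell$ consecutive sites.

For $x>y\ge K$, the definition of $c$ and (2) give
$$m_x=D_x\mu_t\big(c(\zeta(x))\big)\le D_y\mu_t\big(c(\zeta(x))\big).$$
The marginal of $D_y\mu_t$ on $\{y+1,\dots,y+\ell\}$ is $\varphi_K$-ordered and has total mass $a_y$. Averaging over $x$ and applying (7) proves (6).

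**Step 3: an exponential moment.** Take $z>1$ with $qz<p$, and set
$$W(t)=\sum_{x\ge1}z^xm_x,\qquad \gamma=1-qz-\frac pz=\frac{(z-1)(p-qz)}z>0.$$
If the jumping particle is chosen uniformly at its site, each particle jumps at rate at most $G$. Particles enter at a constant rate. So the series here and below converge locally uniformly in $t$.

We have $m_1'=\beta+pa_2-a_1$, and $m_x'=qa_{x-1}+pa_{x+1}-a_x$ for $x\ge2$. Hence
$$W'=\beta z-pa_1-\gamma\sum_{y\ge1}z^ya_y.$$
Multiplying (6) by $z^y$ and summing gives
$$A\sum_{y\ge K}z^ya_y\ \ge\ z^{-\ell}\sum_{x\ge K+\ell}z^xm_x\ \ge\ z^{-\ell}(W-C).$$
Thus
$$W'\le-\kappa W+C,\qquad \kappa=\frac{\gamma}{Az^\ell}.$$
Since $W(0)\le Cz^L$, we obtain $W(t_N)\le C$ at time $t_N=L(\log z)/\kappa$.

**Step 4: conclusion.** From any state, the network almost surely reaches the empty configuration. This is clear if $q=0$. If $q>0$, the chain is irreducible and non-explosive, and it is reversible for the weights
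$$\prod_{x\ge1}\frac{\psi_x^{\zeta(x)}}{g(\zeta(x))!},\qquad \psi_x=\bar g\,(q/p)^x.$$
Their total mass $\prod_xZ(\psi_x)$ is finite, since $Z(\psi)=1+O(\psi)$ near $0$. So the chain is recurrent.

For each $J$, the set $\{\zeta:\sum_xz^x\zeta(x)\le J\}$ is finite and independent of $N$. By Step 3 it contains $\zeta_{t_N}$ with probability at least $1-C/J$. Apply the Markov property at time $t_N$, and let $N\to\infty$ and then $J\to\infty$. This shows that the network has been empty by time $t_N+\sqrt N$ with probability tending to one.

By (5), $d(t_N+\sqrt N)\to0$. Therefore
$$\limsup\frac{t_{\rm mix}(\theta)}N\le\frac{B\log z}{\kappa}=AB\,\frac{z^{\ell+1}\log z}{(z-1)(p-qz)}.$$
As $\ell$ does not depend on $z$, the right side tends to $AB/(p-q)$ as $z\downarrow1$. This proves (b). ∎

## 5. The lower bound

Fix $\varepsilon\in(0,\frac13)$. Let $\mathcal E$ be the set of configurations with a particle at some site $x<(1-\varepsilon)N$.

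In equilibrium the mean current across each edge vanishes, so $p\,\pi(g(\eta(x)))=q\,\pi(g(\eta(x+1)))$. Hence, for $x<N$,
$$g(1)\,\pi(\eta(x)\ge1)\le\pi(g(\eta(x)))\le Gk\,(q/p)^{N-x}.$$
It follows that $\pi(\mathcal E)\to0$.

Let $\eta_t$ again start from $k\delta_1$. Since $d$ is non-increasing and $\varepsilon$ is arbitrary, (a) follows once we show
$$\mathbb P(\eta_t\in\mathcal E)\to1\qquad\text{at time}\quad t=(1-3\varepsilon)\frac{T_-N}{p-q}.\tag{8}$$

**Case 1: $T_-=1/g(1)$.** Reflect the segment and apply Lemma 1 to the initial states $\delta_N\preceq k\delta_N$. This shows that the leftmost particle of $\eta_t$ is never to the right of a lone particle started at site $1$. The lone particle is a random walk with drift $(p-q)g(1)$, reflected at the endpoints. By the law of large numbers, its position at time $t$, divided by $N$, tends to $1-3\varepsilon$ in probability. This gives (8).

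**Case 2: $T_->1/g(1)$.** Now $T_-=\inf_\rho(\alpha+\rho)/\Phi(\rho)$, and necessarily $\alpha>0$. The function $c(n)=T_-\,g(n)-n$ satisfies
$$\nu_\psi(c)=T_-\psi-R(\psi)\le\alpha\qquad\text{for all }0\le\psi<\bar g.\tag{9}$$

Choose $\varphi<\bar g$ with $\varepsilon R(\varphi)>\alpha$. Consider the network
$$r(0,1)=(p-q)\varphi,\qquad r(x,x+1)=p,\quad r(x,x-1)=q\mathbf 1_{x\ge2}\quad(x\ge1).$$
It satisfies (1) with $\varphi_x=\varphi$ for all $x\ge1$. Let $\zeta_s$ be this network, started as in Lemma 2 with $L=\lceil\varepsilon N\rceil$. Its law is $\varphi$-ordered at all times.

With probability tending to one, $\zeta_0$ has at least $k$ particles. On that event $k\delta_1\preceq\zeta_0$, so $\eta_t\preceq\zeta_t$ by Lemma 1.

We count the particles that overtake an observer moving at speed $u=(p-q)/T_-$. Let $\ell=\lfloor\sqrt N\rfloor$ and
$$\chi_s(x)=\min\Big\{1,\frac{(x-L-us)_+}{\ell}\Big\},\qquad Y_s=\sum_{x\ge1}\chi_s(x)\zeta_s(x).$$
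We have $Y_0=0$ and $\chi_s(0)=\chi_s(1)=0$. Dynkin's formula gives
$$Y_t=M_t+\int_0^t\sum_{x\ge1}\Big[\big(p\chi_s(x+1)+q\chi_s(x-1)-\chi_s(x)\big)\,g(\zeta_s(x))+\partial_s\chi_s(x)\,\zeta_s(x)\Big]ds,$$
where $M$ is a martingale with $M_0=0$. Its jumps have size at most $1/\ell$, and at any time they originate from at most $\ell+2$ sites. By (3),
$$\mathbb E M_t^2\le t(\ell+2)\varphi/\ell^2.$$

For almost every $s$, the interval $(L+us,\,L+us+\ell)$ contains a block $I_s$ of exactly $\ell$ sites, and $\partial_s\chi_s=-(u/\ell)\mathbf 1_{I_s}$. The coefficient of $g(\zeta_s(x))$ equals $\frac{p-q}{\ell}\mathbf 1_{I_s}(x)$, except at the four sites adjacent to the two endpoints. At those sites the difference is at most $1/\ell$. So the integrand equals
$$\frac u\ell\sum_{x\in I_s}c(\zeta_s(x))+e_s,\qquad\text{where }\ \mathbb E|e_s|\le4\varphi/\ell.$$

Apply Lemma 3 to the marginal on $I_s$, noting that $c^*\le\alpha$ by (9). The estimate is uniform in $s$, and $t=O(N)$, so
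$$\mathbb E\,(Y_t-\alpha ut)_+=o(N).$$
Since $\alpha ut=(1-3\varepsilon)\alpha N$ and $k/N\to\alpha>0$, we have $Y_t<k$ with probability tending to one.

Finally, let $x=\lceil(1-\varepsilon)N\rceil$. For large $N$ we have $x\ge L+ut+\ell$. So, with probability tending to one,
$$H_x(\eta_t)\le H_x(\zeta_t)\le Y_t<k.$$
This is (8), and (a) is proved. ∎

## 6. Agreement with the constant in [7]

This section only translates notation and is not used in the proofs above. Let $\alpha>0$. In [7], $(p-q)T_{\rm eq}$ is the infimum of the times $t$ at which $U(t,\cdot)$ vanishes on $(0,1)$. Here $U$ is the Hopf–Lax solution of $\partial_tU+\Phi(\partial_xU)=0$ with initial datum $\alpha\mathbf 1_{x>0}$. Explicitly, for $x>0$,
$$U(t,x)=\begin{cases}\min\big\{\alpha,\ \sup_{\rho\ge0}(x\rho-t\Phi(\rho))\big\}&\text{if $\Phi$ is convex,}\\[1mm]
\big(\alpha-\sup_{\rho\ge0}(t\Phi(\rho)-x\rho)\big)_+&\text{if $\Phi$ is concave.}\end{cases}$$

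In the convex case, $U(t,x)=0$ exactly when $x\le g(1)t$. The infimum is therefore $1/g(1)=T_*$.

In the concave case, if $t>T_*$ then $t\Phi(\rho)-\rho>\alpha$ for some $\rho$, so $U(t,\cdot)$ vanishes on $(0,1)$. If $0<t<T_*$, take $x=t/T_*<1$. For all $\rho$,
$$t\Phi(\rho)-x\rho=x\,(T_*\Phi(\rho)-\rho)\le x\alpha<\alpha,$$
so $U(t,x)>0$.

Hence $T_{\rm eq}=T_*/(p-q)$ in both cases. The value $\alpha=0$ is allowed in the convex part of [7, Theorem 3], where the stated limit $1/g(1)$ also agrees with the Corollary.
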